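\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\EE}{\mathbb{E}}

\title{Balanced spanning forests and fractional covers by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{balanced spanning forest problem}, the vertices of a graph with
non-negative edge weights are to be partitioned into at most $k$ disjoint trees
so that the heaviest tree is as light as possible. The approximation ratios
known for general graphs are linear in $k$, even for running time $n^{O(k)}$.
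It is proved that a randomized algorithm, polynomial in both $k$ and the size of
the graph, achieves the ratio $O(\log k)$. The proof rests on a structural
result: a fractional cover by light trees in which no vertex is covered more
than a bounded number of times can be turned into a partition, with no increase
in the number of trees.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-forest} of a graph $G$ is a spanning forest with at most $k$
components. The \emph{balanced spanning forest problem} asks, for a connected
$n$-vertex graph $G$ with non-negative edge weights and an integer $k\geq 1$,
for a $k$-forest that minimizes the weight of its heaviest component. This
minimum is denoted by $\opt(G,k)$.

The problem was introduced by Madkour, Nadolny, and Wright \cite{MNW}, who met
it when distributing a computation in persistent homology among $k$ processors
and proved it NP-hard for $k=2$. Vaishali, Atulya, and Purohit \cite{VAP} solved
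it in polynomial time on trees. Davari, Moura, and Yaman \cite{DMY} showed that
deleting the $k-1$ heaviest edges of a minimum spanning tree gives a
$k$-approximation. The best bounds so far are due to Qiao, Chen, Lin, and Wang
\cite{QCLW}: the ratio $7/4$ for $k=2$, and the ratio $(3/4+\varepsilon)k$ in
time $n^{O(k/\varepsilon)}$ for $k\geq 6/\varepsilon$. They also proved that the
problem is APX-hard. These results leave open whether a ratio sublinear in $k$
is attainable. We prove that it is.

\begin{theorem}
\label{thm:main}
There are a constant\/ $c$ and a randomized polynomial-time algorithm that,
given a connected edge-weighted graph\/ $G$ and an integer\/ $k\geq 1$, returns
a\/ $k$-forest of\/ $G$ such that, with probability at least\/ $1/2$, every
component has weight at most\/ $c\log(k+1)\opt(G,k)$.
\end{theorem}

The probability can be amplified by repetition. Our constant $c$ is large, so
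the earlier algorithms remain better for small $k$. We do not know whether a
constant ratio is possible.

Constant ratios are known for three related problems. If the trees may overlap,
one obtains the min-max tree cover problem, approximated within $4$ by Even,
Garg, K\"onemann, Ravi, and Sinha \cite{EGKRS} and within $3$ by Khani and
Salavatipour \cite{KS}. If $G$ is complete and the weights obey the triangle
inequality, then overlaps can be bypassed and the ratio $3$ is attainable
\cite{QCLW}. If the weights are on the vertices, then the ratio $3$ was obtained
by Casel, Friedrich, Issac, Niklanovits, and Zeif \cite{CFINZ}. In our setting,
allowing overlaps can lower the optimum by a factor close to $k$
(Example~\ref{ex:star}), and, unlike with vertex weights, the total weight to be
shared depends on the partition.

We derive Theorem~\ref{thm:main} from the following statement, which says that
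overlaps of bounded multiplicity are much less harmful.

\begin{theorem}
\label{thm:cover}
For every positive integer\/ $b$, there is\/ $c_b$ with the following property.
Let\/ $k$ be a positive integer and\/ $G$ a graph with edge weights in\/
$[0,1]$. Suppose that non-negative masses of total at most\/ $k$ are placed on
trees of\/ $G$ of weight at most\/ $1$ so that, for every vertex\/ $v$, the
trees containing\/ $v$ have total mass between\/ $1$ and\/ $b$. Then\/ $G$ has
a\/ $k$-forest whose components have weight at most\/ $c_b\log(k+1)$. Given the
trees and their masses, a randomized polynomial-time algorithm finds such a
forest with probability at least\/ $1/2$.
\end{theorem}

The proof uses separators that are unions of few paths. Such a separator may
have many vertices, but after the rest of the graph has been attached to it, it
can be cut into connected pieces of controlled weight. We obtain these
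separators from depth-first search trees, a technique that goes back to Kao
\cite{Kao}; see G\k{a}gol, Micek, and Walczak \cite[Lemma~4.5]{GMW} for its use
in weighted graphs.

Section~\ref{sec:background} collects notation and the results we quote, and
Section~\ref{sec:examples} illustrates the obstacles. Section~\ref{sec:structure}
concerns connected partitions of vertex-weighted graphs. Theorem~\ref{thm:cover}
is proved in Section~\ref{sec:covers} and Theorem~\ref{thm:main} in
Section~\ref{sec:algorithm}.

\section{Background}
\label{sec:background}

\subsection{Terminology and notation}

Graphs are finite and may have parallel edges; loops created by contraction are
discarded. All input numbers are rational, and ``one can find'' means in
deterministic polynomial time. We write $V$ for $V(G)$ and $G\setminus X$ for
the subgraph induced on $V\setminus X$. A single vertex counts as a path and as
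a tree. The weight of a subgraph $F$ is denoted by $w(F)$, and distances are
measured by weight. For a function $q$ on the vertices and a set or subgraph
$F$, the sum of $q$ over the vertices of $F$ is $q(F)$. An edge-weighted or
vertex-weighted graph is \emph{tame} if all its weights lie in $[0,1]$.

A \emph{fractional family} $x$ in an edge-weighted graph is a list of trees $T$,
possibly with repetitions, each having a \emph{mass} $x_T\geq 0$. We put
\[
|x|=\sum_T x_T,\quad x(v)=\sum_{T\ni v}x_T,\quad
w(x)=\sum_T x_Tw(T),\quad \ell_x(v)=\sum_{T\ni v}x_Tw(T).
\]
The number $\ell_x(v)$ is the \emph{load} of $v$, and $x$ \emph{covers} $v$ if
$x(v)\geq 1$. Families are added by concatenating the lists and scaled by
scaling the masses.

\begin{observation}
\label{obs:merge}
Let\/ $G$ be a tame edge-weighted graph with at most\/ $k$ components. From a\/
$(k+d)$-forest with components of weight at most\/ $B$, one can find a\/
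$k$-forest with components of weight at most\/ $(d+1)B+d$.
\end{observation}

\begin{proof}
While there are more than $k$ components, add an edge joining two of them.
\end{proof}

\subsection{Cheap trees}

\begin{theorem}[Goemans, Williamson \cite{GW}]
\label{thm:steiner}
Let\/ $G$ be an edge-weighted graph and\/ $\emptyset\neq Z\subseteq V$. Let\/
$u\colon E(G)\to[0,\infty)$ have sum at least\/ $1$ on every edge cut that
separates two vertices of\/ $Z$. Then one can find a tree containing\/ $Z$ of
weight at most\/ $2\sum_e u(e)w(e)$.
\end{theorem}

\begin{theorem}[Garg \cite{Garg}]
\label{thm:garg}
Given an edge-weighted graph containing a tree on\/ $m$ vertices, one can find a
tree on at least\/ $m$ vertices whose weight is at most twice the minimum.
\end{theorem}

The following consequence uses the reduction of Johnson, Minkoff, and Phillips
\cite{JMP}. Trees collecting a prescribed profit are also a tool in \cite{QCLW}.

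\begin{corollary}
\label{cor:profit}
Given a non-empty edge-weighted graph, a function\/ $q\colon V\to[0,\infty)$,
and numbers\/ $s\geq 0$ and\/ $\varepsilon\in(0,1)$, an algorithm polynomial in
the input size and\/ $1/\varepsilon$ finds a tree\/ $Q$ such that\/
$w(Q)\leq 2s$ and\/ $q(Q)\geq(1-\varepsilon)q(T)$ for every tree\/ $T$ with\/
$w(T)\leq s$.
\end{corollary}

\begin{proof}
We may assume that $q_0=\max_v q(v)$ is positive. Let
$q'(v)=\lfloor nq(v)/(\varepsilon q_0)\rfloor$, and attach $nq'(v)$ new leaves to
each $v$ by edges of weight $0$. Apply Theorem~\ref{thm:garg} for all $m$, take
an output of weight at most $2s$ with the most vertices, and delete its new
leaves to obtain $Q$. Let $T$ maximize $q(T)$ subject to $w(T)\leq s$, so that
$q(T)\geq q_0$. Counting vertices gives $nq'(Q)+n\geq nq'(T)+1$. Hence
$q'(Q)\geq q'(T)$ and $q(Q)\geq q(T)-\varepsilon q_0\geq(1-\varepsilon)q(T)$.
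\end{proof}

\subsection{Rounding}

\begin{theorem}[Beck, Fiala \cite{BF}; see also \cite{KLRTVV}]
\label{thm:BF}
Let\/ $A$ be a matrix with\/ $m$ columns, each of\/ $\ell_1$-norm at most\/
$\Delta$, and let\/ $z\in[0,1]^m$. One can find\/ $z'\in\{0,1\}^m$ with\/
$\|A(z'-z)\|_\infty\leq\Delta$.
\end{theorem}

\begin{theorem}[Lenstra, Shmoys, Tardos \cite{LST}]
\label{thm:LST}
Suppose that jobs of size at most\/ $\lambda$, each with a set of permitted
machines, can be assigned fractionally so that every machine receives total size
at most\/ $\Lambda$. Then one can find an integral assignment in which every
machine receives at most\/ $\Lambda+\lambda$.
\end{theorem}

\section{Examples}
\label{sec:examples}

The first two examples show that neither an optimal tree cover nor a minimum
spanning tree need be close to a good $k$-forest. The third shows why
Theorem~\ref{thm:cover} calls for more than a vertex-by-vertex analysis of random
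sampling.

\begin{example}
\label{ex:star}
Let $G$ be a star with $km$ edges of weight $1/m$. It is covered by $k$ trees of
weight $1$, whereas every $k$-forest has a component of weight at least
$k-(k-1)/m$. Thus the upper bound $b$ cannot be omitted from
Theorem~\ref{thm:cover}.
\end{example}

\begin{example}[compare \cite{DMY}]
Let $G=K_{k,km}$, and let $v$ be a vertex of the class of size $k$. Give weight
$1/m$ to the edges at $v$ and $2/m$ to the others. Then $\opt(G,k)\leq 2$. Every
minimum spanning tree contains all edges at $v$, so each $k$-forest inside it has
a component of weight at least $k-(k-1)/m$.
\end{example}

\begin{example}
\label{ex:sampling}
Take $k^2$ disjoint edges $r_is_i$ of weight $1$. For every set $I$ of $k$
indices, add a vertex joined by edges of weight $0$ to the vertices $r_i$ with
$i\in I$. Give mass $1/k$ to the star formed by the edges at each $r_i$. The total
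mass is $k$ and all loads are at most $1$. Nevertheless, any $k$ of these stars
have a common vertex.
\end{example}

\section{Structural properties of vertex-weighted graphs}
\label{sec:structure}

Throughout this section the weights are on the vertices. We fix a number
$\lambda\geq 1$ and a set $R$ of vertices. For a graph $J$ and a set $X$, a
component of $J\setminus X$ is \emph{light} if it avoids $R$ and has weight less
than $\lambda$. Let $L_J(X)$ be the set of vertices in light components of
$J\setminus X$, and let
\[
f_J(X)=w(L_J(X)).
\]
Here $X$ may contain vertices outside $J$. We first show that a linear bound on
$f_J$ yields a good connected partition, and then that a random union of
connected sets satisfies such a bound.

\subsection{Connected partitions}

The assignment step in the next proof is as in the crown decompositions of
\cite{CFINZ}.

\begin{lemma}
\label{lem:partition}
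Let\/ $J$ be a tame vertex-weighted graph, and let\/ $R$ be the vertex set of a
family\/ $\calP$ of disjoint paths in\/ $J$. Suppose that every component of\/ $J$
meets\/ $R$ and that\/ $f_J(X)\leq\Lambda|X|$ for all\/ $X$. Then one can find a
partition of\/ $V(J)$ into at most\/ $|\calP|+2w(J)/\lambda$ connected sets, each
having weight at most\/ $\Lambda+3\lambda$ and meeting at most one path of\/
$\calP$.
\end{lemma}

\begin{proof}
Take a depth-first search tree in every component of $J\setminus R$. Let $S$ be
the set of vertices whose subtrees have weight at least $\lambda$. This set is
closed under taking ancestors, and its lowest members have disjoint subtrees.
Hence $S$ can be partitioned into at most $w(J)/\lambda$ paths. Every edge of
$J\setminus R$ joins a vertex to one of its ancestors. Therefore the components of
$J\setminus(R\cup S)$ are the maximal subtrees outside $S$. Each of them is light
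and has a neighbor in $R\cup S$.

Consider any collection of these components, and let $X\subseteq R\cup S$ be the
set of their neighbors. They are light components of $J\setminus X$, so they
weigh at most $\Lambda|X|$ in total. By the max-flow min-cut theorem, the
components can be assigned fractionally to their neighbors so that each vertex
receives weight at most $\Lambda$. Theorem~\ref{thm:LST} gives an integral
assignment in which each vertex of $R\cup S$, together with its components,
weighs at most $\Lambda+\lambda+1$.

Walk along each of the paths forming $R\cup S$, collecting the vertices with their
components, and close the current part whenever its weight reaches $\lambda$.
Every part is connected and weighs at most $\Lambda+2\lambda+1\leq\Lambda+3\lambda$.
At most $w(J)/\lambda$ parts have weight at least $\lambda$, and each path
contributes at most one other part.
\end{proof}

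\subsection{Light components}

Only a few vertices can be responsible for large values of $f_J$.

\begin{lemma}
\label{lem:core}
Every tame vertex-weighted graph\/ $J$ has a set\/ $A$ of at most\/ $w(J)/\lambda$
vertices such that
\[
f_J(X)\leq f_J(X\cap A)+3\lambda|X\setminus A|\quad\text{for all }X.
\]
\end{lemma}

\begin{proof}
We drop the subscript $J$ and may assume $X\subseteq V(J)$. Let $A$ maximize
$f(A)-\lambda|A|$. Comparison with the empty set gives
$\lambda|A|\leq f(A)\leq w(J)$. Given $X$, put
\[
d=|X\setminus A|,\qquad Y=A\cap L(X),\qquad A'=(A\cup X)\setminus Y.
\]
Each light component of $J\setminus X$ is a component of $J\setminus A'$. Any other
component of $J\setminus A'$ avoids $Y$, hence avoids $A$, and so is light if it
meets $L(A)$. Consequently, $L(A')\supseteq L(X)\cup(L(A)\setminus X)$. Since $J$
is tame,
\[
f(A')\geq f(A)-d+w(L(X)\setminus L(A)).
\]
As $|A'|=|A|+d-|Y|$, the choice of $A$ yields
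\begin{equation}
\label{eq:core}
w(L(X)\setminus L(A))+\lambda|Y|\leq(\lambda+1)d.
\end{equation}

Let $C$ be a light component of $J\setminus X$. If $C$ avoids $Y$, then it lies in
a component $C'$ of $J\setminus A$. Thus one of the following holds:
\begin{enumerate}
\item $C$ meets $Y$;
\item $C'$ is not light, and so $V(C)\subseteq L(X)\setminus L(A)$;
\item $C'$ is light and contains a vertex of $X\setminus A$;
\item $C'$ is light and avoids $X$.
\end{enumerate}
By \eqref{eq:core}, the components of the first two kinds weigh at most
$(\lambda+1)d$ in total. Those of the third kind weigh at most $\lambda d$. In the
last case $C=C'$, so all neighbors of $C$ lie in $X\cap A$, and $C$ is counted in
$f(X\cap A)$. Altogether, $f(X)\leq f(X\cap A)+(2\lambda+1)d$.
\end{proof}

\subsection{Random unions}

If $J$ is a subgraph of $J'$, then every light component of $J'\setminus X$
consists of light components of $J\setminus X$ and vertices outside $J$. Hence
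\begin{equation}
\label{eq:growth}
L_{J'}(X)\subseteq L_J(X)\cup\bigl(V(J')\setminus V(J)\bigr).
\end{equation}
In spite of Example~\ref{ex:sampling}, the bound in the next lemma does not depend
on the number of vertices.

\begin{lemma}
\label{lem:random}
Let\/ $G$ be a tame vertex-weighted graph and\/ $R\subseteq V$. Let\/
$T_1,\ldots,T_N$ be connected sets of weight at most\/ $1$, each meeting\/ $R$, and
let\/ $p_1,\ldots,p_N\in[0,1]$ satisfy
\[
w(R)+\sum_i p_iw(T_i)\leq K,\qquad
\sum_{i\colon v\in T_i}p_iw(T_i)\leq t\quad\text{for all }v\in V.
\]
Select each\/ $T_i$ independently with probability\/ $p_i$, and let\/ $J$ be
induced on the union of\/ $R$ and the selected sets. With probability at least\/
$7/8$,
\[
f_J(X)\leq\bigl(4\lambda+2t+\ln(1+16K^2)\bigr)|X|\quad\text{for all }X\subseteq V.
\]
\end{lemma}

\begin{proof}
Let $J_i$ be induced on $R$ and the selected sets among $T_1,\ldots,T_i$. Write
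$f_i=f_{J_i}$, and let $A_i$ be a set given by Lemma~\ref{lem:core} for $J_i$,
chosen by a fixed rule. Let $g_i(v)$ be the sum of $w(T_j)$ over those $j\leq i$
for which $T_j$ is selected and $v\in T_j\cap A_{j-1}$. We claim that
\begin{equation}
\label{eq:invariant}
f_i(X)\leq 4\lambda|X|+g_i(X)\quad\text{for all }X.
\end{equation}
This is true for $i=0$, as $f_0=0$. Let $i\geq 1$; we may assume that $T_i$ is
selected. If $T_i$ avoids $X$, then it lies in a component of $J_i\setminus X$ that
meets $R$, and \eqref{eq:growth} gives $f_i(X)\leq f_{i-1}(X)$. If $T_i$ meets $X$,
then \eqref{eq:growth} gives $f_i(X)\leq f_{i-1}(X)+w(T_i)$. This suffices when
$T_i$ meets $X\cap A_{i-1}$, since then $g_i(X)\geq g_{i-1}(X)+w(T_i)$. In the
remaining case $X\setminus A_{i-1}\neq\emptyset$, and Lemma~\ref{lem:core} and
induction give
\[
f_i(X)\leq f_{i-1}(X\cap A_{i-1})+3\lambda|X\setminus A_{i-1}|+1
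\leq 4\lambda|X|+g_{i-1}(X).
\]
This proves \eqref{eq:invariant}.

It remains to bound $g_N$. Put $u_i=2p_iw(T_i)$ and
\[
\Phi_i(v)=\bigl(e^{g_i(v)}-1\bigr)
\exp\Bigl(-\sum_{j\leq i\colon v\in T_j}u_j\Bigr).
\]
Condition on the first $i-1$ choices. If $v\notin T_i$, then
$\Phi_i(v)=\Phi_{i-1}(v)$. If $v\in T_i\setminus A_{i-1}$, then
$\Phi_i(v)\leq\Phi_{i-1}(v)$. If $v\in T_i\cap A_{i-1}$, then the inequality
$e^s\leq 1+2s$ for $s\in[0,1]$ gives
\[
\EE\bigl(e^{g_i(v)}-1\bigr)\leq(1+u_i)\bigl(e^{g_{i-1}(v)}-1\bigr)+u_i,
\]
whence $\EE\,\Phi_i(v)\leq\Phi_{i-1}(v)+u_i$. Summing over $v$ and $i$ and removing
the conditioning, we obtain
\[
\EE\,\Phi_N(V)\leq\sum_i u_i\,\EE|A_{i-1}|\leq 2K\,\EE\,w(J)\leq 2K^2.
\]
By Markov's inequality, $\Phi_N(V)\leq 16K^2$ with probability at least $7/8$. In
that event every $v$ satisfies $e^{g_N(v)}\leq 1+16K^2e^{2t}$, so
$g_N(v)\leq 2t+\ln(1+16K^2)$. Now apply \eqref{eq:invariant}.
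\end{proof}

\section{Fractional covers}
\label{sec:covers}

We return to edge weights and prove Theorem~\ref{thm:cover}. Sampling the given
trees directly would create too many components. We therefore begin with the case
in which all trees are attached to a given family of paths, and then reduce the
general case to it.

\subsection{Rooted covers}

Let $a\geq 1$. An \emph{$(a,W)$-rooted cover} of an edge-weighted graph is a pair
$(\calP,x)$, where $\calP$ is a family of disjoint paths with vertex set $R$ and
$x$ is a fractional family, such that
\begin{itemize}
\item every tree of $x$ meets $R$, and $x$ covers every vertex outside $R$,
\item all trees of $x$ have weight at most $a$, and all loads are at most $a$,
\item $w(x)+\sum_{P\in\calP}w(P)\leq W$.
\end{itemize}

\begin{lemma}
\label{lem:rooted}
For all\/ $a\geq 1$ and\/ $\delta\in(0,1]$, there is\/ $c$ with the following
property. Given an\/ $(a,W)$-rooted cover\/ $(\calP,x)$ of a tame graph\/ $G$, a
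randomized polynomial-time algorithm finds, with probability at least\/ $1/2$, a
spanning forest with at most\/ $|\calP|+\delta(W+1)$ components, each having weight
at most\/ $c\log(W+2)$ and meeting at most one path of\/ $\calP$.
\end{lemma}

\begin{proof}
Dividing the weights by $a$, we may assume $a=1$. We may also lower every mass
greater than $1$ to $1$. Put
\[
t=\lceil\ln(W+2)\rceil,\qquad\lambda=32t/\delta.
\]
Let $\hat G$ be the vertex-weighted graph obtained by subdividing each edge $e$
with a vertex of weight $w(e)$ and giving weight $0$ to the original vertices. Let
$\hat R$ be the vertex set of the subdivided paths of $\calP$. Light components are
understood with respect to $\hat R$ and $\lambda$.

List every tree $T$ of $x$ exactly $t$ times, and select each copy independently
with probability $x_T$. Let $J$ be the subgraph of $\hat G$ induced on $\hat R$ and
the subdivided selected trees. A tree containing an edge contains its ends, so
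Lemma~\ref{lem:random} applies with $K=tW$. Moreover, $\EE\,w(J)\leq tW$. Thus,
with probability at least $3/4$,
\begin{equation}
\label{eq:sample}
w(J)\leq 8tW\quad\text{and}\quad f_J(X)\leq\Lambda|X|\text{ for all }X,
\end{equation}
where $\Lambda=4\lambda+2t+\ln(1+16t^2W^2)=O(t/\delta)$.

Let $U$ be the set of vertices of $G$ missing from $J$. Root each tree of $x$ at a
vertex of $R$. For $v\in V(T)\setminus R$, let $e_T(v)$ be the edge from $v$ to its
parent in $T$, and put $\pi(v)=\sum_{T\ni v}x_Tw(e_T(v))$. Then
$\pi(V\setminus R)\leq W$. A vertex outside $R$ lies in $U$ with probability at
most $e^{-t}$, so $\EE\,\pi(U)\leq 1$. Hence, with probability at least $5/8$, both
\eqref{eq:sample} and $\pi(U)\leq 8$ hold. Assume that they do.

For an edge $e$, let $u(e)$ be the total mass of the trees $T$ in which $e=e_T(v)$
for some $v\in U$. If $v\in U'\subseteq U$, then in every tree containing $v$ the
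path from $v$ to the root leaves $U'$ along such an edge. So $u$ has sum at least
$1$ on the edges leaving $U'$. Identify $V\setminus U$ to a single vertex and apply
Theorem~\ref{thm:steiner} to the whole vertex set. We obtain a set of edges of
weight at most $2\pi(U)\leq 16$ that connects every vertex of $U$ to
$V\setminus U$.

Add $U$ and these edges, subdivided, to $J$, and call the result $J'$. Every
component of $J'$ meets $\hat R$, so $f_{J'}(\emptyset)=0$. By \eqref{eq:growth}
and \eqref{eq:sample}, $f_{J'}(X)\leq(\Lambda+16)|X|$ for all $X$.
Lemma~\ref{lem:partition} now partitions $V(J')$ into at most
\[
|\calP|+2(8tW+16)/\lambda\leq|\calP|+\delta(W+1)
\]
connected sets of weight $O(t/\delta)$, each meeting at most one of the paths. The
original vertices in such a set, if there are any, are spanned by a tree of $G$ of
no greater weight. These trees form the required forest.
\end{proof}

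\subsection{General covers}

In the next lemma, the saving of $M/5$ in the number of paths will pay for the
additional components created by Lemma~\ref{lem:rooted}. Representing a cluster by
its most covered vertex is a familiar device from clustering with outliers; see
\cite{CGK}.

\begin{lemma}
\label{lem:roots}
Let\/ $x$ be a fractional family of trees of weight at most\/ $1$ in a tame graph\/
$G$, with\/ $|x|\leq k$ and\/ $1\leq x(v)\leq b$ for all\/ $v$. One can find a
number\/ $M\in[0,k]$, a graph\/ $G^\star$, and a\/ $(15b+23,\,168M+253)$-rooted
cover\/ $(\calP,x^\star)$ of\/ $G^\star$ such that
\begin{enumerate}
\item $|\calP|\leq k-M/5+23$;
\item $G^\star$ arises from\/ $G$ by contracting disjoint trees of weight at most\/
$10$, each of which becomes a one-vertex path of\/ $\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a family $\calP_0$ of disjoint paths, initially empty, whose vertex
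set is denoted by $H$. A tree of $x$ is \emph{free} if it avoids $H$. Suppose that
there are vertices $u$ and $v$, possibly equal, at distance at most $3$ in
$G\setminus H$, such that the free trees containing $u$ or $v$ have total mass at
least $5/4$. Then add to $\calP_0$ a shortest path between $u$ and $v$ in
$G\setminus H$. Repeat this as long as possible, and let $M$ be the final mass of
the trees that are not free. Each step increases this mass by at least $5/4$, so
\begin{equation}
\label{eq:paths}
|\calP_0|\leq 4M/5,\qquad\sum_{P\in\calP_0}w(P)\leq 3M.
\end{equation}

From now on $H$ is fixed, and distances are taken in $G\setminus H$. Let $\mu(v)$
be the mass of the free trees containing $v$; thus $\mu(v)<5/4$. Call $v$
\emph{hot} if $\mu(v)\geq 3/4$. If two hot vertices are at distance at most $3$,
then the free trees containing both have mass more than $1/4$. In particular, their
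distance is at most $1$. Hence the hot vertices split into \emph{clusters} of
diameter at most $1$ at pairwise distances greater than $3$. For a cluster $Z$, let
$B_Z$ be the set of vertices of $G\setminus H$ within distance $1$ of $Z$. These
sets are at pairwise distances greater than $1$.

Choose $r_Z\in Z$ maximizing $\mu$, and put $z_Z=\max\{0,1-\mu(r_Z)\}$. No free
tree meets two clusters, so
\begin{equation}
\label{eq:freemass}
\sum_Z(1-z_Z)\leq k-M.
\end{equation}
Apply Theorem~\ref{thm:steiner} to $Z$ in the union of the free trees containing
$r_Z$, with $u(e)$ equal to four times the mass of those of them that contain $e$.
The cut condition holds because every vertex of $Z$ shares mass more than $1/4$
with $r_Z$. We obtain a tree $Q_Z$ with
\[
Z\subseteq V(Q_Z)\subseteq B_Z,\qquad w(Q_Z)\leq 10.
\]

Next, root every non-free tree $T$ at a vertex of $H$. A \emph{stem} of $T$ is a
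component of $T\setminus H$ together with the edge from its top vertex to the
parent of that vertex. A stem has exactly one vertex in $H$. It meets at most one
set $B_Z$, and if it meets $Z$, then it lies within $B_Z\cup H$. Let $\xi$ be the
family of all stems, each with the mass of its tree. The stems of one tree are
edge-disjoint, so
\[
w(\xi)\leq M,\qquad\ell_\xi(v)\leq b\ \text{ for }v\in V,\qquad
\xi(v)\geq 1-\mu(v)\ \text{ for }v\notin H.
\]
In particular, $4\xi$ covers every vertex outside $H$ that is not hot.

Let $Z$ be a cluster with $z_Z>0$, and let $\xi_Z$ be the subfamily of the stems
meeting $Z$. Then $\xi_Z(v)\geq z_Z$ for $v\in Z$. Define a family $\eta_Z$ as
follows.
\begin{itemize}
\item If $w(\xi_Z)\leq z_Z$, let $\eta_Z=\xi_Z/z_Z$.
\item Otherwise, for each stem $S$ of $\xi_Z$, take a spanning tree of $S\cup Q_Z$
with mass $\xi_Sw(S)/w(\xi_Z)$. These masses sum to $1$.
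\end{itemize}
In both cases $\eta_Z$ covers $Z$. Its trees have weight at most $11$, lie within
$B_Z\cup H$, and have exactly one vertex in $H$. Furthermore,
\begin{equation}
\label{eq:option}
\sum_{h\in H}\ell_{\eta_Z}(h)=w(\eta_Z)\leq 11,\qquad
z_Z\,\ell_{\eta_Z}(h)\leq 11\,\ell_{\xi_Z}(h)\ \text{ for }h\in H.
\end{equation}
Summing the last inequality over $h$ gives $z_Zw(\eta_Z)\leq 11w(\xi_Z)$.

Form a matrix with one column for each such cluster, whose entries are
$\ell_{\eta_Z}(h)$ for $h\in H$, then $w(\eta_Z)$, and finally $1$. By
\eqref{eq:option}, the columns have $\ell_1$-norm at most $23$. Round the vector
$(z_Z)$ by Theorem~\ref{thm:BF}. Call the clusters rounded to $1$ \emph{dissolved},
and call all other clusters \emph{kept}, including those with $z_Z=0$. By the last
row and \eqref{eq:freemass},
\begin{equation}
\label{eq:kept}
\text{at most }k-M+23\text{ clusters are kept.}
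\end{equation}
Let $\eta$ be the sum of $4\xi$ and the families $\eta_Z$ of the dissolved
clusters. It covers every vertex that is neither in $H$ nor in a kept cluster. The
families $\xi_Z$ are disjoint, so the other rows and \eqref{eq:option} give
\[
w(\eta)\leq 15M+23,\qquad\ell_\eta(h)\leq 15b+23\ \text{ for }h\in H.
\]
A vertex outside $H$ lies in at most one set $B_Z$. Its load is therefore at most
$4b+11$, and at most $4b$ if it lies in $B_Z$ for a kept cluster $Z$.

Call a kept cluster $Z$ \emph{busy} if the sum of $\eta_Tw(T)$ over the trees $T$
meeting $Q_Z$ exceeds $1$. Every tree of $\eta$ meets at most one set $B_Z$, so at
most $w(\eta)$ clusters are busy. Starting from $G$, $\calP_0$, and $\eta$, we
obtain $G^\star$, $\calP$, and $x^\star$ by treating each kept cluster $Z$ as
follows.
\begin{itemize}
\item If $Z$ is busy, add $r_Z$ as a one-vertex path, and add the tree $Q_Z$ with
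mass $1$. The loads on $Q_Z$ remain at most $4b+10$.
\item Otherwise, contract $Q_Z$, add the new vertex as a one-vertex path, and
replace every tree by a spanning tree of its image. The new vertex has load at most
$1$, and no other load increases.
\end{itemize}
Now every tree meets a path, and every vertex outside the paths is covered. The
total weight is at most $3M+11w(\eta)\leq 168M+253$. The bound on $|\calP|$ follows
from \eqref{eq:paths} and \eqref{eq:kept}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Apply Lemma~\ref{lem:roots}, and then apply Lemma~\ref{lem:rooted} to $G^\star$
with $\delta=1/840$. With probability at least $1/2$, we obtain a spanning forest
of $G^\star$ with at most
\[
k-\frac M5+23+\frac{168M+254}{840}\leq k+24
\]
components, each of weight $O_b(\log(k+1))$. A component contains at most one
contracted vertex, so undoing the contractions adds at most $10$ to its weight.
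Every component of $G$ carries mass at least $1$, so $G$ has at most $k$
components. Observation~\ref{obs:merge} with $d=24$ completes the proof.
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

It remains to compute a family to which Theorem~\ref{thm:cover} applies. We can
afford constant factors in the weight and in the multiplicity of the trees, but
only an additive constant in their total mass.

\subsection{Finding a fractional cover}

We use the ellipsoid method with approximate separation for the dual program, as in
Carr and Vempala \cite{CV}. For a function $y\colon V\to[0,\infty)$, define the
\emph{price} of a tree $T$ by
\[
\rho(T)=\max\bigl(\{1\}\cup\{y(v)\colon v\in V(T)\}\bigr).
\]
The first lemma lets us work with $\rho(T)$ in place of $1+y(T)$. The splitting of
trees in its proof is that of \cite{EGKRS}.

\begin{lemma}
\label{lem:uncross}
Given trees\/ $Q_1,\ldots,Q_m$ of weight at most\/ $36$ in a tame graph, one can
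find trees\/ $T_1,\ldots,T_r$ of weight at most\/ $72$ that together contain all
their vertices and satisfy
\[
\sum_j\bigl(1+y(T_j)\bigr)\leq 4\sum_i\rho(Q_i)+y(V).
\]
\end{lemma}

\begin{proof}
We grow a rooted forest $F$, processing the trees $Q_i$ in order of non-decreasing
price. If $Q_i$ is disjoint from $F$, add it as a new component with any root.
Otherwise, attach its missing vertices to $F$ one at a time as leaves, using edges
of $Q_i$. Label every edge $e$ added in this step by $\rho(e)=\rho(Q_i)$. The labels
do not decrease along paths leading away from a root, and both ends $v$ of an edge
$e$ satisfy $y(v)\leq\rho(e)$.

While a component of $F$ weighs at least $36$, choose a lowest vertex $v$ whose
subtree weighs at least $36$. Each branch at $v$, consisting of an edge to a child
and the subtree of that child, weighs less than $37$. A minimal set of branches of
total weight at least $36$ thus forms a tree of weight at most $72$ with top vertex
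$v$. Output this tree and delete it from $F$, except for $v$. At the end, output
what remains of each component.

If $v$ is the top vertex of a tree $T$ that was split off, then
$1+y(v)\leq 2\rho(e)$ for every edge $e$ of $T$. Hence
$1+y(v)\leq\frac{2}{36}\sum_{e\in E(T)}\rho(e)w(e)$. These bounds sum to at most
$2\sum_i\rho(Q_i)$. The root $v$ of a component started by $Q_i$ satisfies
$1+y(v)\leq 2\rho(Q_i)$. Finally, each vertex is a non-top vertex of at most one
output tree, so the non-top vertices contribute at most $y(V)$.
\end{proof}

Call a pair $(G,k)$ \emph{feasible} if $G$ is tame and has a $k$-forest whose
components weigh at most $1$.

\begin{lemma}
\label{lem:separation}
Let\/ $(G,k)$ be feasible, and let\/ $\beta,y\colon V\to[0,\infty)$ satisfy
\[
\beta(V)>k+1+33y(V).
\]
One can find a tree\/ $T$ with\/ $w(T)\leq 72$ and\/ $\beta(T)>1+y(T)$.
\end{lemma}

\begin{proof}
For $\theta\in\{1\}\cup\{y(v)\colon y(v)>1\}$, let $G_\theta$ be the subgraph
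induced on the vertices with $y(v)\leq\theta$. Start with $q=\beta$. Apply
Corollary~\ref{cor:profit} to each non-empty $G_\theta$, with $s=18$ and
$\varepsilon=1/2$. If some call returns a tree $Q$ with $q(Q)\geq 8\theta$, record
$Q$, reset $q$ to zero on $Q$, and start again. At most $n$ trees $Q_1,\ldots,Q_m$
are recorded. At the end,
\begin{equation}
\label{eq:poor}
q(T)<16\rho(T)\quad\text{for every tree $T$ with }w(T)\leq 18.
\end{equation}

The removed profit $D=\beta(V)-q(V)$ is at least $8\sum_i\rho(Q_i)$. If $D>2y(V)$,
then the trees given by Lemma~\ref{lem:uncross} satisfy
\[
\sum_j\beta(T_j)\geq D>D/2+y(V)\geq\sum_j\bigl(1+y(T_j)\bigr),
\]
and one of them is as required. So suppose that $D\leq 2y(V)$.

Fix a $k$-forest $F$ witnessing feasibility. A component $T$ of $F$ not contained in
$G_1$ has $\rho(T)\leq y(T)$, so $q(T)<16y(T)$ by \eqref{eq:poor}. The components
contained in $G_1$ therefore have total profit at least
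$\beta(V)-18y(V)>k+1+15y(V)$. Let $\mathcal{F}$ consist of those of them for which
$\sigma(T)=q(T)-1-1/k$ is positive. Then
\begin{equation}
\label{eq:surplus}
\sum_{T\in\mathcal{F}}\sigma(T)>15y(V).
\end{equation}

Apply Corollary~\ref{cor:profit} to $G_1$ with $s=1$ and $\varepsilon=1/(16k)$,
delete the vertices of the returned tree, and repeat until no vertex is left. This
gives a family $\mathcal{Q}$ of disjoint trees of weight at most $2$. Assign each
$T\in\mathcal{F}$ to the first $Q\in\mathcal{Q}$ that meets it. The tree $T$ was
intact when $Q$ was chosen, and $q(T)<16$ by \eqref{eq:poor}. Hence
$q(Q)-1\geq\sigma(T)$.

No $Q$ meets $16$ members of $\mathcal{F}$: their union with $Q$ would be spanned by
a tree of weight at most $18$, price $1$, and profit more than $16$, contrary to
\eqref{eq:poor}. Thus \eqref{eq:surplus} implies
\[
\sum_{Q\in\mathcal{Q}}\max\{0,q(Q)-1\}>y(V)\geq\sum_{Q\in\mathcal{Q}}y(Q).
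\]
It follows that some $Q\in\mathcal{Q}$ has $\beta(Q)\geq q(Q)>1+y(Q)$.
\end{proof}

\begin{corollary}
\label{cor:LP}
If\/ $(G,k)$ is feasible, then one can find a fractional family\/ $x$ of trees of
weight at most\/ $72$ with\/ $|x|\leq k+2$ and\/ $1\leq x(v)\leq 33$ for all\/ $v$.
\end{corollary}

\begin{proof}
Consider the system
\begin{gather*}
\beta,y\geq 0,\qquad\beta(V)-33y(V)\geq k+2,\\
\beta(T)-y(T)\leq 1\quad\text{for every tree $T$ with }w(T)\leq 72.
\end{gather*}
By Lemma~\ref{lem:separation}, one can find a violated inequality for every point
$(\beta,y)$. The ellipsoid method \cite{GLS} therefore produces, in polynomial time,
a list $\mathcal{T}$ of trees whose inequalities, together with the first line,
already have no solution. So the maximum of $\beta(V)-33y(V)$ subject to
$\beta,y\geq 0$ and the inequalities for $\mathcal{T}$ is less than $k+2$. The dual
of this program minimizes $|x|$ over masses $x\geq 0$ on $\mathcal{T}$ subject to
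$1\leq x(v)\leq 33$ for all $v$. It has polynomial size, and an optimal solution is
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\tau\geq 0$ be least such that the edges of weight at most $\tau$ contain a
$k$-forest. Then $\tau\leq\opt(G,k)\leq n\tau$. Keep such a forest as a candidate;
it is optimal if $\tau=0$.

Suppose $\tau>0$. For each $B=2^i\tau$ with $0\leq i\leq\lceil\log_2n\rceil$, delete
the edges heavier than $B$ and divide the other weights by $B$. The resulting graph
$G_B$ is tame and has at most $k$ components. Run the algorithm of
Corollary~\ref{cor:LP} on $(G_B,k)$, discarding $B$ if the procedure of
Lemma~\ref{lem:separation} fails. If a family is found, divide the weights further
by $72$ and apply Theorem~\ref{thm:cover} with $b=33$ and with $k+2$ in place of
$k$. Turn the resulting $(k+2)$-forest into a candidate by
Observation~\ref{obs:merge}. Finally, return the best candidate.

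One of the values tried satisfies $\opt(G,k)\leq B\leq 2\opt(G,k)$, and for this
value $(G_B,k)$ is feasible. With probability at least $1/2$, all components of the
corresponding candidate have weight $O(B\log(k+1))$ in $G$.
\end{proof}

\end{document}
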